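# Energy exchange and localization in coupled nonlinear oscillators: exact thresholds

Claude

*Autonomous unpublished manuscript*

The transition from localization to beats in a pair of nonlinear oscillators is usually located by averaging, and for strong nonlinearity the error of this procedure is unknown. In this paper the transition is studied in the full equations of motion and for infinite time. For two trigonometric oscillators with bilinear coupling, we prove that the critical coupling is exactly $E/(1+\cos q_0)$, where $E$ is the energy and $q_0$ the initial displacement. No small parameter is involved, and both regimes survive non-integrable perturbations. The formula shows that passage near a saddle does not justify averaging, which can be wrong by a factor approaching two. For general weakly coupled hardening oscillators, we prove that permanent localization and permanent beats are separated by an exponentially narrow interval of couplings. We locate this interval one order beyond the averaged prediction. Trajectories with exactly complete energy transfer are also constructed, both for smooth and for vibro-impact oscillators.

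## 1. Introduction

If one of two identical nonlinear oscillators is excited, the energy may stay on it or pass back and forth between the two. The transition between these regimes is known explicitly for the self-trapping dimer [1, 2]. For mechanical systems it is commonly described through the limiting phase trajectory (LPT) of the averaged equations [3]. This trajectory starts with all energy on one oscillator, and the transition occurs when it meets a saddle.

Gendelman and Sapsis [4] extended this description to strong nonlinearity by averaging in action-angle (AA) variables. They obtained an additional conservation law of the slow flow, and approximate critical couplings for vibro-impact and trigonometric oscillators. They also suggested that slow motion near the saddle can justify averaging in the absence of a small parameter. Perchikov and Gendelman [5] later found that the choice of the LPT can be ambiguous, and improved the predictions by optimizing it. Both works remain within the averaged equations. Rigorous resonant normal forms, such as those in [6], control weakly coupled oscillators over long but finite times.

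Our aim is to determine the transition in the full system. Section 2 develops an exact description of the beats and gives an exact critical coupling at every energy (Theorem 2). To our knowledge, no such threshold was previously available for strongly nonlinear mechanical oscillators. Section 3 uses it to measure the error of averaging, and to obtain an infinite-time threshold for general weakly coupled pairs (Theorem 3). Section 4 returns to the two models of [4].

Several ingredients are known. The integrability of the model in Section 2.3 follows from the work of Inozemtsev and Meshcheryakov [7]; see also [8]. Constructing orbits by time reversal is classical [9]. So is the combination of exponentially accurate averaging with invariant curves [10–13].

## 2. Symmetric systems with two degrees of freedom

### 2.1. Exact energy balance

Consider the Hamiltonian

$$H=\frac{p_1^2+p_2^2}{2}+V(q_1)+V(q_2)+\frac{\varepsilon}{2}\big(f(q_1)-f(q_2)\big)^2,\qquad \varepsilon>0. \tag{1}$$

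Here $V$ is even, $f$ is odd, both are analytic, $V(0)=0$ and $f'>0$. The initial conditions are

$$(q_1,p_1)=(q_0,p_0)\neq(0,0),\qquad q_2=p_2=0. \tag{2}$$

We put $z_j=f(q_j)$, $E_j=p_j^2/2+V(q_j)$ and

$$\sigma=z_1+z_2,\qquad \delta=z_1-z_2,\qquad Z=E_1-E_2 .$$

The motion is *localized* if $Z(t)>0$ for all $t\ge0$. The transfer is *complete* if $q_1=p_1=0$ at some instant. The invariant planes $\delta=\dot\delta=0$ and $\sigma=\dot\sigma=0$ carry the in-phase and antiphase modes. The state (2) lies in neither.

Since $\dot E_1=-\varepsilon\delta\dot z_1$ and $\dot E_2=\varepsilon\delta\dot z_2$, we have

$$\dot Z=-\varepsilon\delta\dot\sigma. \tag{3}$$

Regard $m=f'^2$ and $V$ as functions of $z$, and set $R(z,e)=2m(e-V)$ and $m_j=m(z_j)$. Then

$$\dot z_j^2=R(z_j,E_j),\qquad \ddot z_j=\tfrac12\partial_zR(z_j,E_j)+(-1)^j\varepsilon m_j\delta. \tag{4}$$

Subtracting the expressions for $\dot z_1^2$ and $\dot z_2^2$, with $\bar E=(E_1+E_2)/2$, gives

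$$(m_1+m_2)Z=\dot\sigma\dot\delta+Q\sigma\delta,\qquad Q=-\frac{R(z_1,\bar E)-R(z_2,\bar E)}{z_1^2-z_2^2}. \tag{5}$$

The quotient is extended by continuity. By (4), $\ddot\sigma=-Q\sigma$ whenever $\delta=Z=0$.

Take a zero of $Z$ outside the two planes, and suppose that $Q>0$ there. By (5), $(\delta,\dot\delta)=b\,(\dot\sigma,-Q\sigma)$ for some $b\ne0$. Therefore

$$Y:=\delta\dot\sigma-\sigma\dot\delta=b(\dot\sigma^2+Q\sigma^2),\qquad \dot Z=-\varepsilon b\dot\sigma^2 .$$

If $\dot\sigma=0$, then $\delta=0$, $\dot Z=\ddot Z=0$ and $\dddot Z=-2\varepsilon bQ^2\sigma^2\neq0$. In either case $Z$ changes sign, downward if $Y>0$ and upward if $Y<0$. We have proved the following.

**Lemma.** *Let a trajectory lie outside the two planes, with $Q>0$ at the zeros of $Z$. Then $w=Z+iY$ never vanishes, and at each zero of $Z$ it crosses the imaginary axis counterclockwise.*

Thus $\arg w$ is an exact phase of the beats. On a periodic trajectory, the number of zeros of $Z$ per period is twice the winding number of $w$. This number is therefore constant in any continuous family of such periodic trajectories.

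### 2.2. Complete energy transfer

In this subsection we assume that $V'>0$ and $f''\le0$ for $q>0$, and that $V\to\infty$ at the ends of its domain. Examples are hardening Duffing oscillators and the trigonometric pair of [4].

The Lemma then applies. Indeed, at a zero of $Z$ outside the two planes, (5) excludes $z_1=z_2=0$. Also $\partial_zR(z,\bar E)<0$ for $0<z\le\max|z_j|$, so $Q>0$.

In the averaged theory the LPT transfers all the energy. The full system does so at infinitely many parameter values next to any transition.

**Theorem 1.** *Let $\varepsilon,q_0,p_0$ depend continuously on $s\in[0,1)$. Suppose that the motion is localized for $s=0$ and not localized for $s>0$. Then the transfer is complete for a sequence $s_n\to0$.*

We first show that $\sigma$ has infinitely many zeros when $s=0$. If $p_1=0$, then $Z>0$ gives $|q_1|>|q_2|$. Hence $\sigma$ and $\delta$ have the sign of $q_1$, and $\dot p_1$ has the opposite sign. So $\sigma$ alternates in sign at successive turning points of $q_1$.

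If there were only finitely many turning points, $q_1$ would converge. On the limit set we would have $p_1=\dot p_1=0$ and $|q_1|\ge|q_2|$. This forces $q_1=0$ and $E_2\le E_1=0$, contrary to $H>0$.

Now let $t_1(s)$ be the first zero of $Z$. It is continuous for $s>0$, because it is a sign change, and it tends to infinity as $s\to0$. The continuous angle $\chi=\arg(\dot\sigma+i\sigma)$ passes multiples of $\pi$ only upward, and for $s=0$ it passes infinitely many of them. Consequently $\chi(t_1(s))\to\infty$, and $\dot\sigma(t_1)=0$ for a sequence $s_n\to0$.

For these values (5) gives $\delta(t_1)=0$, so $q_1=q_2$ and $p_1=-p_2$ at $t_1$. By uniqueness, $q_1(t_1+t)=q_2(t_1-t)$. Hence $q_1=p_1=0$ at time $2t_1$. ∎

### 2.3. A system with an exact conservation law

Let us couple two trigonometric oscillators bilinearly:

$$H=\frac12\sum_{j=1}^2\left(p_j^2+\tan^2q_j\right)-\varepsilon\sin q_1\sin q_2,\qquad |q_j|<\frac\pi2. \tag{6}$$

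This is (1) with $f=\sin q$ and $V=\frac12\tan^2q-\frac\varepsilon2\sin^2q$. It differs from the trigonometric pair of [4] only by the last on-site term. In the coordinates $(q_1+q_2+\pi)/2$ and $(q_1-q_2)/2$ it is a two-particle system of the class found in [7]. We derive its second integral in a form suited to energy exchange.

On the level $H=E$ we have $2\bar E=E-\varepsilon\delta^2/2$, and

$$R=2e(1-z^2)-(1-\varepsilon)z^2-\varepsilon z^4,\qquad Q=\lambda+\frac{\varepsilon\sigma^2}{2},\qquad \lambda=E+1-\varepsilon .$$

Equations (4) become

$$\ddot z_j=-(2E_j+1-\varepsilon)z_j-2\varepsilon z_j^3+(-1)^j\varepsilon(1-z_j^2)\delta .$$

We add them, using $2E_1z_1+2E_2z_2=2\bar E\sigma+Z\delta$ and $z_1^3+z_2^3=\sigma(\sigma^2+3\delta^2)/4$. The terms in $\varepsilon\sigma\delta^2$ have coefficients $\frac12$, $-\frac32$ and $1$, and cancel. There remains

$$\ddot\sigma=-Q\sigma-Z\delta. \tag{7}$$

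Together with (3), this yields the conservation law

$$G=Z^2-\varepsilon\left(\dot\sigma^2+\lambda\sigma^2+\frac{\varepsilon}{4}\sigma^4\right)=\text{const}. \tag{8}$$

For the state (2), $E=(p_0^2+\tan^2q_0)/2$. With $z=\sin q_0$ we have $\sigma=z$, $Z=E-\varepsilon z^2/2$ and $\dot\sigma^2=2E(1-z^2)-z^2$. Therefore $G$ takes the value

$$G_0=\big[E-\varepsilon(1+\cos q_0)\big]\big[E-\varepsilon(1-\cos q_0)\big]. \tag{9}$$

We consider $0<\varepsilon<E+1$, so that $\lambda>0$ and $Q>0$. Since $E+1\ge1/\cos q_0$, we have $(E+1)(1-\cos q_0)\le E$, and the second factor in (9) is positive. The sign of $G_0$ thus changes at

$$\boxed{\varepsilon_{cr}=\frac{E}{1+\cos q_0}} \tag{10}$$

which always lies inside the considered range.

**Theorem 2.** *Consider (6) with any initial state (2) and $0<\varepsilon<E+1$.*

*(a) If $\varepsilon<\varepsilon_{cr}$, then $Z(t)\ge\sqrt{G_0}>0$ for all $t$.*

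*(b) If $\varepsilon=\varepsilon_{cr}$, then $Z(t)>0$ for all $t$. The antiphase mode is hyperbolic, and the trajectory tends to it as $t\to\pm\infty$.*

*(c) If $\varepsilon>\varepsilon_{cr}$, then $Z$ changes sign $\nu t+O(1)$ times on $[0,t]$, with $\nu>0$. For all but countably many such $\varepsilon$, the trajectory comes arbitrarily close to the state (2) with the oscillators interchanged.*

For $\varepsilon\le\varepsilon_{cr}$ we have $Z(0)>0$, and (8) gives $Z^2>G_0\ge0$. This proves (a) and the first claim of (b). The rest requires the phase portrait.

*A global section.* We claim that $\sigma$ has infinitely many zeros, in both time directions, on every trajectory of energy $E$ other than the antiphase mode. When $\dot\sigma=0$, equations (5) and (7) give

$$\ddot\sigma=-Q\sigma\left(1+\frac{\delta^2}{m_1+m_2}\right). \tag{11}$$

Thus every critical point with $\sigma\ne0$ is a strict maximum of $|\sigma|$. If $\sigma\neq0$ for all large $t$, then $\dot\sigma$ eventually keeps its sign and $\sigma$ converges. By (11), applied on the limit set, the limit is zero.

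The trajectory then approaches the antiphase mode. So $G=0$, and $Z$ keeps its sign by (8). Near that mode $\delta$ has infinitely many zeros, with alternating signs of $\dot\delta$. By (5), $\dot\sigma$ alternates as well. This contradiction proves the claim.

The section $\Sigma=\{\sigma=0,\ \dot\sigma>0\}$ therefore has an analytic return map $\Pi$. On $\Sigma$ put $q=q_1=-q_2$, $p=(p_1-p_2)/2$ and $P=(p_1+p_2)/2>0$. Then

$$P^2=E-p^2-\tan^2q-\varepsilon\sin^2q,\qquad Z=2Pp,\qquad G=4P^2(p^2-\varepsilon\cos^2q). \tag{12}$$

The section is a disc in the $(q,p)$ plane. Its centre is the in-phase mode, where $G=-4\varepsilon E$. Note that $G_0>-4\varepsilon E$.

*Beats.* Both $P^2$ and $\varepsilon\cos^2q-p^2$ have negative radial derivatives away from the centre. Hence each level $-4\varepsilon E<G<0$ meets $\Sigma$ in one regular oval. The corresponding joint level of $H$ and $G$ is compact, regular and connected, so it is a single Liouville torus.

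On this torus $\arg w$ is a linear function of the angles plus a periodic function. By the Lemma, $Z$ changes sign $\nu t+O(1)$ times, with the same $\nu$ for all its trajectories. The oval contains a point with $p=0$, where $Z=0$. On the trajectory through this point $Z$ changes sign once, and by recurrence infinitely often. Therefore $\nu>0$.

Interchange of the oscillators preserves $H$ and $G$, and hence the torus. The last claim of (c) thus holds whenever the trajectory is not periodic, since it is then dense in the torus.

For a fixed state (2), closure after $n$ returns is an analytic condition on $\varepsilon\in(0,E+1)$. It cannot hold identically. Otherwise the number of zeros of $Z$ per period would be constant, whereas it is zero below $\varepsilon_{cr}$ and positive above. For each $n$ the condition therefore holds only at isolated values of $\varepsilon$. This proves (c).

*The separatrix.* Let $\varepsilon<E$, which includes $\varepsilon=\varepsilon_{cr}$. Linearize in $(\sigma,\dot\sigma)$ about the antiphase mode. The monodromy matrix has determinant one and preserves the quadratic part of $G$. At $\delta=0$ we have $\dot\delta^2=4E$, and this part equals

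$$(E-\varepsilon)\dot\sigma^2-\varepsilon\lambda\sigma^2 .$$

The form is indefinite, so the monodromy is either hyperbolic or $\pm\mathrm{Id}$.

In the latter case all nonzero linearized solutions would form a connected family with a common period. The proof of the Lemma applies to them, with $Q=\lambda$. But $Z$ has no zeros on solutions where the form is positive, and it has a zero on the solution with $\dot\sigma=0$ at $\delta=0$. This is a contradiction, so the mode is hyperbolic.

The rest of the level $G=0$ consists of two sets, on which $Z>0$ and $Z<0$ respectively. By (12) they meet $\Sigma$ in the regular arcs

$$p=\pm\sqrt\varepsilon\cos q,\qquad \tan^2q<E-\varepsilon. \tag{13}$$

Each set is connected and regular, and hence is a single orbit of the commuting flows of $H$ and $G$. The flow of $G$ fixes the antiphase mode pointwise, because $dG=0$ there. The stable manifold of the mode thus lies in $G=0$ and is invariant under both flows and under interchange. It therefore contains both sets. The same holds for the unstable manifold, and (b) follows. ∎

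For example, at $\varepsilon=1$ the on-site potential $V=\frac12\sin^2q\tan^2q$ has no linear stiffness. A release from rest is then localized exactly when $|q_0|\ge\pi/3$. An impulse applied at $q_0=0$ is localized exactly when $|p_0|\ge2$.

### 2.4. Non-integrable perturbations

We use the twist theorem of Moser and Rüssmann [12] in the following form. Suppose that a map of an annulus is sufficiently $C^5$-close to $(\varphi,\rho)\mapsto(\varphi+\omega+\rho,\rho)$, and that every curve encircling the annulus meets its image. Then the map has an invariant curve close to a circle $\rho=\text{const}$. The required closeness does not depend on $\omega$. Exact symplectic maps have the intersection property.

Fix the state (2) and $\varepsilon<E$, $\varepsilon\ne\varepsilon_{cr}$. With $u=p^2-\varepsilon\cos^2q$, (12) reads $G=4u(E-\varepsilon-\tan^2q-u)$. Each level $0<G<(E-\varepsilon)^2$ thus consists of two regular ovals, one for each sign of $Z$. Together with the levels $G<0$, this gives three families of invariant ovals, each accumulating on an arc (13). On each oval $\Pi$ is conjugate to a rotation.

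On the arcs $\Pi$ has no fixed points. The open segment between a point and its image therefore has pairwise disjoint iterates. For any $n$, the first $n$ iterates of the corresponding segment on a sufficiently close oval are disjoint too. The distance of its rotation number from the integers is then positive and at most $1/n$.

Hence the rotation number is not constant in any family. Being analytic, it has nonzero derivative except on isolated ovals. After a small perturbation of $H$, the twist theorem gives invariant tori on both sides of the initial torus. They confine $G$ to a compact range of levels in the same family.

If these levels are positive, (8) keeps $Z$ away from zero. If they are negative, compactness gives a common time within which every unperturbed trajectory in this range takes both signs of $Z$, with a uniform margin. This finite-time property survives the perturbation. We obtain the following.

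**Corollary.** *For these fixed data, add to (6) any sufficiently small analytic perturbation, not necessarily symmetric. If $\varepsilon<\varepsilon_{cr}$, the motion is localized. If $\varepsilon>\varepsilon_{cr}$, then $Z$ changes sign in every time interval of some fixed length.*

## 3. Relationship to the canonical averaging

### 3.1. Arbitrary coupling

For a single trigonometric oscillator with action $I$, the energy is $I+I^2/2$ and $\sin q=A(I)\sin\theta$, where $A^2=1-(1+I)^{-2}$. Averaging (6) as in [4] gives

$$\bar H=\sum_{j}\left(J_j+\frac{J_j^2}{2}\right)-\frac\varepsilon2A(J_1)A(J_2)\cos\vartheta,\qquad J_1+J_2=I,\quad E=I+\frac{I^2}2 .$$

The LPT is the curve $\varepsilon A(J_1)A(J_2)\cos\vartheta=-2J_1J_2$. It reaches the saddle $J_1=J_2$, $\vartheta=\pi$ at $\varepsilon_{AA}=E(I+2)/(I+4)$. For a release from rest, $\cos q_0=1/(1+I)$. Comparison with (10) gives

$$\frac{\varepsilon_{AA}}{\varepsilon_{cr}}=\frac{(I+2)^2}{(I+1)(I+4)}\quad(p_0=0),\qquad\qquad \frac{\varepsilon_{AA}}{\varepsilon_{cr}}=\frac{2(I+2)}{I+4}\quad(q_0=0). \tag{14}$$

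The first ratio lies in $[8/9,1)$ at all energies, so averaging can indeed be accurate without a small parameter. The second ratio tends to $2$ as $I\to\infty$. In both cases the averaged critical trajectory tends to a saddle, and the true one tends to a hyperbolic orbit. Slow passage near a saddle is therefore not sufficient for accuracy. The true threshold depends on the initial fast phase, which this averaging discards.

### 3.2. Weak coupling

We return to the general system (1), with

$$V=\frac{q^2}{2}+\alpha q^4+\beta q^6+\dots,\quad\alpha>0,\qquad f=q+\gamma q^3+\dots$$

Let $E_0=p_0^2/2+V(q_0)$. No integrability is assumed.

**Theorem 3.** *There is $c>0$ such that every sufficiently small initial state (2) has a critical coupling*

$$\varepsilon_*=\frac32\alpha E_0+\frac94\alpha^2E_0q_0^2+\frac34\left(5\beta-13\alpha^2\right)E_0^2+O(E_0^3) \tag{15}$$

*with the following properties. If $e^{-c/E_0}\le\varepsilon_*-\varepsilon\le cE_0$, the motion is localized. If $e^{-c/E_0}\le\varepsilon-\varepsilon_*\le cE_0$, then $Z$ rises above $E_0/2$ and falls below $-E_0/2$ infinitely often.*

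The first term of (15) is the classical self-trapping threshold [2, 3].

*Normal form.* Put $\mu=(p_0^2+q_0^2)/2$ and $\varepsilon=\mu\kappa$, with $\kappa$ near $3\alpha/2$. After the coordinates and momenta are scaled by $\sqrt\mu$, the Hamiltonian is $N+\mu H_1+\mu^2H_2+O(\mu^3)$. Here $N=\frac12\sum(p_j^2+q_j^2)$ and

$$H_1=\alpha(q_1^4+q_2^4)+\frac\kappa2(q_1-q_2)^2,\qquad H_2=\beta(q_1^6+q_2^6)+\kappa\gamma(q_1-q_2)(q_1^3-q_2^3).$$

The flow of $N$ is periodic, and a bar will denote the average over it. We apply the averaging theorem for analytic perturbations of a periodic flow [10, 11]. It gives a canonical map $\mathcal C$, analytic on a fixed complex neighbourhood of the ball $N\le2$, such that

$$H\circ\mathcal C=N+\mu K+O(e^{-c_0/\mu}),\qquad\{N,K\}=0 .$$

The map is built from Lie transforms whose generators are integrals along the flow of $N$. It is therefore analytic in $\kappa$, and it commutes with interchange and with the overall change of sign. The first two steps give

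$$\mathcal C=\mathrm{id}+\mu X+O(\mu^2),\qquad K=\bar H_1+\mu(\bar H_2+D)+O(\mu^2), \tag{16}$$

where $X$ and $D$ are determined by $H_1$ alone.

In the new variables let

$$\psi_\pm=\frac{(p_1\pm p_2)+i(q_1\pm q_2)}{\sqrt2},\qquad \varphi=\arg\psi_-,\qquad x+iy=\psi_+e^{-i\varphi},\qquad r^2=x^2+y^2 .$$

The pairs $(N,\varphi)$ and $(x,y)$ are canonical for $r^2<2N$. By symmetry, the antiphase plane is $r=0$ and $K$ is even in $(x,y)$. Direct averaging gives $\bar H_1=\frac34\alpha N^2+\kappa N+h$, where

$$h=\frac34\alpha\zeta^2-\frac\kappa2r^2,\qquad \zeta=x\sqrt{2N-r^2}. \tag{17}$$

Here $\zeta$ is the difference of the harmonic energies of the oscillators. For $N=1$ and $\kappa$ near $3\alpha/2$, the level $h=0$ is a figure eight. It has a nondegenerate saddle at the origin and tips near $(\pm1,0)$. The initial state is $(N,x,y)=(1,1,0)+O(\mu)$.

Let $g(\kappa)$ be the value of $K(N,x,y)-K(N,0,0)$ at the initial state. Then

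$$g=\tfrac34\alpha-\tfrac12\kappa+O(\mu),\qquad g'=-\tfrac12+O(\mu).$$

Denote its unique zero by $\kappa_*$, and define $\varepsilon_*=\mu\kappa_*$.

Now solve the energy equation for $N$ and use $\varphi$ as time. The motion of $(x,y)$ has a Hamiltonian $\mu F(x,y)+O(e^{-c_0/\mu})$, with a remainder periodic in $\varphi$. We normalize $F(0,0)=0$. Then $F$ and its initial value $F_0$ satisfy

$$F=h|_{N=1}+O(\mu r^2),\qquad F_0=(1+O(\mu))\,g+O(\mu^{-1}e^{-c_0/\mu}). \tag{18}$$

*Barriers.* Near the figure eight, the periods of the flow of $F$ have the standard form $T(F)=T_1(F)\ln(1/|F|)+T_2(F)$. The functions $T_1,T_2$ are analytic at zero and $T_1(0)>0$, uniformly in $\kappa$ and $\mu$. Hence $|T'|$ is bounded above and below by multiples of $1/|F|$, and $T^{(n)}=O(|F|^{-n})$.

Consider an annulus on which $F$ lies between $\tau$ and $3\tau$, where $e^{-c_1/\mu}\le|\tau|\le\tau_0$ and $c_1,\tau_0$ are small constants. The return map to a fixed transversal segment is

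$$(\varphi,F)\mapsto(\varphi+T(F)/\mu,\ F)+\text{error}.$$

One turn takes $O(\ln(1/|\tau|))$ in the slow time $\mu\varphi$. Gronwall's inequality, applied to the equations and their variations, bounds the error in $C^5$ by $(\mu|\tau|)^{-M}e^{-c_0/\mu}$ with a fixed $M$.

Substitute $F=2\tau+\mu\rho/T'(2\tau)$, $|\rho|\le1$. For sufficiently small $c_1$ the map becomes

$$(\varphi,\rho)\mapsto(\varphi+\omega+\rho,\ \rho)+O(\mu)\quad\text{in }C^5,$$

with a constant $\omega$. As a Hamiltonian return map it is exact symplectic for the induced area form, so it has an invariant curve. The change of $F$ in one turn is much smaller than $\mu|\tau|$. Consequently no trajectory crosses the annulus.

For small $c$, the inequalities in the theorem and (18) allow us to take $\tau=F_0/4$ and $\tau=4F_0/3$. Thus $F$ stays between $F_0/4$ and $4F_0$ forever.

If $\varepsilon<\varepsilon_*$, then $F>0$, and (17), (18) give $|\zeta|\ge c_2r>0$. Also $Z/\mu=\zeta+O(\mu r)$, because both $Z$ and $\zeta$ vanish on the antiphase plane. Hence $Z$ never vanishes.

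If $\varepsilon>\varepsilon_*$, the trajectory keeps going around the whole figure eight. On every turn it passes near both tips, where $Z/\mu$ is close to $\pm1$.

*The value of $\varepsilon_*$.* Theorem 2 makes it unnecessary to compute $X$ and $D$. Scale the coordinates so that $\alpha=1/3$. As a reference system take (6) with $\tan^2q_j$ multiplied by $1+\varepsilon$. It has the form (1) with

$$V=\tfrac12\tan^2q+\tfrac\varepsilon2\sin^2q\tan^2q .$$

It has the same $H_1$ as our system. Its $H_2$ has $\beta=17/90$ and the additional term $\frac\kappa2(q_1^4+q_2^4)$. The preceding argument applies to it unchanged, so its $\varepsilon_*$ is exponentially close to its exact threshold.

A rescaling of time reduces the reference system to (6) and multiplies energy and coupling by the same factor. By (10), its threshold solves $E_0+\frac\varepsilon2\tan^2q_0=\varepsilon(1+\cos q_0)$, that is,

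$$\varepsilon_{\rm ref}=\tfrac12E_0+\tfrac14E_0q_0^2+O(E_0^3).$$

By (16), the functions $g$ of the two systems differ at order $\mu$ only through $\bar H_2$. The required averages at $N=1$ are as follows.

| Function | One oscillator excited | Antiphase mode |
|---|---|---|
| $q_1^4+q_2^4$ | $3/2$ | $3/4$ |
| $q_1^6+q_2^6$ | $5/2$ | $5/8$ |
| $(q_1-q_2)(q_1^3-q_2^3)$ | $3/2$ | $3/2$ |

Therefore

$$g-g_{\rm ref}=\mu\left[\tfrac{15}{8}\left(\beta-\tfrac{17}{90}\right)-\tfrac38\kappa\right]+O(\mu^2).$$

Since $\kappa_*=\frac12+O(\mu)$ and $g'=-\frac12+O(\mu)$, we obtain

$$\varepsilon_*=\varepsilon_{\rm ref}+\left(\tfrac{15}4\beta-\tfrac{13}{12}\right)E_0^2+O(E_0^3).$$

Undoing the scaling replaces $E_0$, $q_0^2$ and $\beta$ by $3\alpha E_0$, $3\alpha q_0^2$ and $\beta/(9\alpha^2)$. This gives (15). ∎

## 4. Energy transport in two benchmark models

### 4.1. The vibro-impact pair

Two unit masses move in channels $|u_j|\le1$ with elastic impacts and are joined by a linear spring of stiffness $\varepsilon$. Both start at the centres, the first with velocity $V_0$ and the second at rest. Averaging predicts localization for $\varepsilon<3V_0^2/8$ [4]. The symmetry used in Section 2.2 produces complete transfer below this value.

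Put $\sigma=u_1+u_2$ and $\delta=u_1-u_2$. Measure time in units of $1/\sqrt{2\varepsilon}$ and length in units of $V_0/\sqrt{2\varepsilon}$. Between impacts,

$$\ddot\sigma=0,\qquad\ddot\delta=-\delta,\qquad|\sigma|+|\delta|<L=2\sqrt{2\varepsilon}/V_0 .$$

An impact of the first mass replaces $(\dot\sigma,\dot\delta)$ by $(-\dot\delta,-\dot\sigma)$. Initially $\sigma=t$ and $\delta=\sin t$, so the first impact occurs at $t=a$, where $a+\sin a=L$. At time $s$ after it,

$$\sigma=a-s\cos a,\qquad\delta=\sin a\cos s-\sin s .$$

For $a<\pi/2$, both decrease until $\dot\delta$ vanishes at $s_0=\pi/2+\arctan(\sin a)$. The first mass reaches the opposite wall at exactly this moment if

$$2a+\sin a-\sqrt{1+\sin^2a}-\left(\frac\pi2+\arctan(\sin a)\right)\cos a=0. \tag{19}$$

The left side is about $-0.001$ at $a=0.920$ and $0.003$ at $a=0.921$, so there is a root between these values.

For this root the second mass has no impact on $[0,s_0]$. Indeed, $\sigma-\delta\ge\sigma(s_0)-\sin a>-1.3>-L$. Moreover,

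$$\sigma-\delta-L=(\sin s-s\cos a)-(1+\cos s)\sin a<0 .$$

For $s\le2$ the first bracket is below $0.4$ and the subtracted term exceeds $0.46$. For $s\ge2$ the first bracket is negative.

After the second impact $\dot\sigma=0$, and $|\delta|$ decreases to zero without further impacts. At that instant $u_1=u_2$ and $\dot u_1=-\dot u_2$. The motion then retraces itself with the masses interchanged. The transfer is therefore complete at

$$\varepsilon=\frac{(a+\sin a)^2}{8}V_0^2,\qquad 0.3679<\frac{\varepsilon}{V_0^2}<0.3687<\frac38. \tag{20}$$

For $V_0=0.4$ this coupling lies between $0.058$ and $0.059$, the interval in which [4] reports the transition. The averaged value is $0.06$. We do not claim that the motion is localized at every smaller coupling.

### 4.2. The trigonometric pair

The second model of [4] is (1) with $V=\frac12\tan^2q$ and $f=\sin q$. Theorem 1 applies to it at every energy, and Theorem 3 applies with $\alpha=1/3$ and $\beta=17/90$. In terms of the initial action $I$, for which $E_0=I+I^2/2$, formula (15) gives

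$$\varepsilon_*=\frac I2+\frac38I^2+O(I^3)\quad(p_0=0),\qquad\quad\varepsilon_*=\frac I2-\frac18I^2+O(I^3)\quad(q_0=0). \tag{21}$$

The averaged prediction, equation (44) of [4], is

$$\frac{I(I+1)^2(I+2)^2}{3I^3+18I^2+24I+8}=\frac I2+O(I^3).$$

Its leading term is thus justified for infinite time. It misses the quadratic term, whose sign depends on how the first oscillator is excited.

## 5. Concluding remarks

For the pair (6), the additional conservation law of the slow flow has an exact counterpart, and so do the saddle and the critical LPT. The resulting threshold (10) holds at every energy, and the regimes on both sides of it persist under small perturbations. The same solvable pair fixes the second-order threshold of every weakly coupled hardening pair of the form (1).

These results also show the limits of averaging. The initial fast phase enters the threshold at second order for weak coupling, and can change it by a factor approaching two for strong coupling. An infinite-time threshold remains unknown for the vibro-impact pair with a linear spring, and for the trigonometric pair of [4] at large coupling. In those systems a single critical value need not exist.
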